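\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\XX}{\mathfrak{X}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\wtU}{\widetilde{U}}
\newcommand{\wtV}{\widetilde{V}}
\newcommand{\wtA}{\widetilde{A}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Round}{Round}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The canonical gauge of a coarse expanding\\ conformal system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha\"{\i}ssinsky and Pilgrim showed that the repellor of a topologically coarse
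expanding conformal (cxc) system carries a metric, unique up to quasisymmetry, in
which the dynamics is essentially metrically cxc. We give a short proof, directly
from the definitions. Both quasisymmetry and the distortion axioms are read as
statements that two quantities tend to zero along the same sequences, and such
statements are settled by pushing forward to level zero. No hyperbolic space is
built, and no regularity theory for cxc metrics is needed. As a supplement, we show
that the word ``essentially'' may be deleted whenever the ambient space is
metrizable.
\end{abstract}

\section{Introduction}

By a theorem of Bowditch \cite{Bo}, the action of a hyperbolic group on its boundary
can be recognized from topology alone. Since the boundary has a preferred
quasisymmetry class of metrics, topology here determines geometry. Ha\"{\i}ssinsky
and Pilgrim \cite{HP} supplied the matching entry on the other side of Sullivan's
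dictionary. They introduced topologically and metrically cxc systems, modelled on
semihyperbolic rational maps; the definitions are recalled in Section~2. Their main
theorem \cite[Theorem 1.0.2]{HP}, whose terms are made precise in
\cite[\S 3.5]{HP}, is the following.

\begin{thm}[Canonical gauge]\label{thm:main}
Let $f:\XX_1\to\XX_0$ be topologically cxc with respect to a cover $\UUU_0$, with
repellor $X$.
\begin{enumerate}
\item There is a metric on $X$, compatible with its topology, in which $f$ is
essentially metrically cxc with respect to $\UUU_0$. If $\XX_0=\XX_1=X$, then $f$ is
metrically cxc in this metric.
\item Suppose that each of $d,d'$ is either a metric on $X$ in which $f$ is
essentially metrically cxc, or a metric on $\XX_0$ in which $f$ is metrically cxc.
The two covers involved may differ. Then the identity $(X,d)\to(X,d')$ is
quasisymmetric.
\end{enumerate}
In particular, the quasisymmetry class so obtained is an invariant of topological
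conjugacy.
\end{thm}

The word ``essentially'' means that the two distortion axioms are imposed on the
traces on $X$ of the iterated preimages of $\UUU_0$. We assume neither that $X$ is
locally connected nor that $\XX_0$ is metrizable.

In \cite{HP}, existence is proved by assembling these preimages into a graph,
identifying its Floyd boundary with $X$ by means of an auxiliary metric, and
comparing balls in that boundary with the preimages. Uniqueness rests on a
regularity theory for cxc metrics \cite[\S 2.6]{HP}, on a passage from weak
quasisymmetry to quasisymmetry, and on a comparison of the boundaries built from two
covers. The proof given here dispenses with the graph and with all three of these
steps. Let $m(x,y)$ be the highest level of a preimage containing both $x$ and $y$.
The argument may be summarized as follows.

\begin{quote}
\emph{A quasisymmetry class is determined by the sequences of triples along which
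$d(x,y)/d(x,z)\to0$. For every cxc metric, these are the sequences along which
$m(x,y)-m(x,z)\to+\infty$. Conversely, a metric comparable to $\theta^{m}$ is cxc.}
\end{quote}

Several ingredients are known. Pushing forward to a definite scale is Sullivan's
conformal elevator, used throughout \cite{HP}; our Lemma \ref{lem:pull} is a
topological form of \cite[Proposition 3.3.3]{HP}. A metric comparable to $\theta^m$
is, in substance, the auxiliary metric of \cite[Theorem 3.2.5]{HP}. Das, Przytycki,
Tiozzo, Urba\'nski and Zdunik \cite[Theorem 2.12]{DPTUZ} obtain it from Frink's
lemma \cite{Fr}, as we do. Those two statements assert only an upper bound on
diameters; we check that this metric already satisfies both distortion axioms. For
expanding Thurston maps, Bonk and Meyer \cite[Chapter 8]{BM} define visual metrics
from a function like $m$, without a graph.

The closest general framework is the theory of quasi-visual approximations of Bonk,
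Hlushchanka and Meyer \cite{BHM}; see also Kigami \cite{Ki}. It contains a
metrization theorem, the comparison of $d(x,y)$ with the diameter of a tile of level
$m(x,y)$, and a criterion for quasisymmetry. To deduce uniqueness from that
criterion, one must first derive four uniform estimates from the cxc axioms, among
them the comparability of neighboring tiles and the exponential decay of relative
diameters. Working with sequences replaces both these estimates and the criterion by
the single Proposition \ref{prop:ratios}. In exchange, we exhibit no explicit
distortion function; Theorem \ref{thm:main} asserts none. The passage from sequences
to distortion functions (Lemma \ref{lem:seq}) is folklore, and Kwapisz \cite{Kw}
takes a related view of quasisymmetry.

After stating their theorem, Ha\"{\i}ssinsky and Pilgrim leave open whether the word
``essentially'' is an artifact of their method. The definition of a metrically cxc
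system requires $\XX_0$ to be metrizable, and this turns out to be the only
obstruction. We know of no earlier proof of this fact.

\begin{thm}[Ambient metrics]\label{thm:ambient}
If $f:\XX_1\to\XX_0$ is topologically cxc with respect to $\UUU_0$ and $\XX_0$ is
metrizable, then $f$ is metrically cxc with respect to $\UUU_0$ in some compatible
metric on $\XX_0$.
\end{thm}

\noindent{\bf Contents.} Section 2 gives the definitions and proves uniqueness.
Section 3 proves existence, which completes the proof of Theorem \ref{thm:main}.
Section 4 proves Theorem \ref{thm:ambient} and is not used elsewhere. The proofs
quote nothing beyond elementary point-set topology.

\medskip
\noindent{\bf Notation.} We write $a\lesssim b$ if $a/b$ is bounded above, and
$a\asymp b$ if also $b\lesssim a$. An arrow, as in $a\to0$, refers to a sequence
whose index is suppressed; all the sets, points and levels involved may vary along
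it. We put $\sup\emptyset=0$ and $\dist(x,\emptyset)=\infty$.

\section{Coarse expanding conformal dynamics}

Throughout, $\XX_0$ and $\XX_1$ are locally compact, locally connected Hausdorff
spaces with finitely many components, and $\XX_1$ is open and relatively compact in
$\XX_0$. The definitions below are those of \cite[\S\S 2.1, 2.2, 2.5]{HP}.

\subsection{Finite branched coverings}

The degree of a map is the supremum of the cardinalities of its fibers. The local
degree $\deg(f;x)$ is the least degree of the restriction of $f$ to a neighborhood
of $x$. We fix a \emph{finite branched covering} $f:\XX_1\to\XX_0$ with
$2\le\deg f<\infty$. This means that $f$ is continuous and that, when preimages are
counted with their local degrees,
\begin{itemize}
\item[(i)] every point of $\XX_0$ has $\deg f$ preimages;
\item[(ii)] every $x\in\XX_1$ has a compact neighborhood in which all points near
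$f(x)$ have exactly $\deg(f;x)$ preimages.
\end{itemize}
The following fact is standard; we prove it for completeness.

\begin{lemma}[Lifting]\label{lem:lift}
The map $f$ is proper. If $U\subset\XX_0$ is open and connected, then $f^{-1}(U)$
has finitely many components, and each is open and maps onto $U$.
\end{lemma}

\begin{proof}
Components are open by local connectivity. Let $y\in U$ have preimages $x_i$, with
compact neighborhoods $A_i$ as in (ii), so that $x_i$ is the only preimage of $y$ in
$A_i$. Choose disjoint connected open neighborhoods $O_i\subset A_i\cap f^{-1}(U)$
of the $x_i$. The compact sets $f(A_i\setminus O_i)$ miss $y$. So a point near $y$
has $\deg(f;x_i)$ preimages in $O_i$, and by (i) it has no others. The number of
preimages in a given component is therefore locally constant on $U$, hence a
positive constant, and these constants add up to $\deg f$. Moreover $y$ has a
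neighborhood with preimage in the compact set $\bigcup A_i$, so $f$ is proper.
\end{proof}

\subsection{Topological cxc systems}

The \emph{repellor} is
$X=\bigcap_n f^{-n}(\XX_1)=\bigcap_n f^{-n}(\overline{\XX_1})$. It is compact, and
$f^{-1}(X)=X$. Let $\UUU_0$ be a finite cover of $X$ by connected open subsets of
$\XX_1$ which meet $X$. Let $\UUU_n$ consist of the components of the sets
$f^{-n}(U)$, $U\in\UUU_0$, and let $\bU$ be the disjoint union of the $\UUU_n$. An
element $U\in\UUU_n$ has \emph{level} $|U|=n$.

By Lemma \ref{lem:lift}, each $\UUU_n$ is a finite open cover of $X$. If
$\wtU\in\UUU_{n+k}$, then $U=f^k(\wtU)$ belongs to $\UUU_n$, the set $\wtU$ is a
component of $f^{-k}(U)$, and $f^k(\wtU\cap X)=U\cap X$. We call $\wtU$ a
\emph{lift} of $U$.

The system is \emph{topologically cxc} with respect to $\UUU_0$ if $f|_X:X\to X$ is
also a finite branched covering of degree $\deg f$ and three axioms hold.
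\begin{enumerate}
\item {\bf [Expansion]} Every finite cover of $X$ by open subsets of $\XX_0$ is
refined by $\UUU_n$ for all large $n$.
\item {\bf [Irreducibility]} Every neighborhood of a point of $X$ has an iterated
image containing $X$.
\item {\bf [Degree]} The maps $f^k:\wtU\to U$ above have uniformly bounded degree.
\end{enumerate}
Since $\#X\ge2$ and $f^{-1}(X)=X$, Axiom [Irreducibility] shows that $X$ has no
isolated point. We shall use only this fact and [Expansion].

\subsection{Elementary properties}

From now on, $f$ is topologically cxc with respect to $\UUU_0$. Let $\VVV_0$ be a
second such cover, possibly equal to $\UUU_0$.

\begin{lemma}[Pulling back]\label{lem:pull}
Let $U\in\UUU_0$ and let $K\subset U$ be compact. There is an integer $N(K)\ge1$
with the following property. If $\wtU\in\UUU_n$ is a lift of $U$ and
$\tx\in\wtU\cap f^{-n}(K)$, then $\wtU$ contains every $V\in\VVV_j$ such that
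$\tx\in V$ and $j\ge n+N(K)$.
\end{lemma}

\begin{proof}
Choose $N(K)$ so that $\VVV_i$ refines $\{U,\XX_0\setminus K\}$ for all $i\ge N(K)$.
The set $f^n(V)$ meets $K$, so it lies in $U$. Thus $V$ is a connected subset of
$f^{-n}(U)$ which meets the component $\wtU$.
\end{proof}

\noindent{\bf Preferred neighborhoods.} Fix compact sets $K_U\subset U$, for
$U\in\UUU_0$, whose union is a neighborhood of $X$. Let $N$ be the largest of the
numbers $N(K_U)$ for $\VVV_0=\UUU_0$. Given $x\in X$ and $n\ge0$, choose $U$ with
$f^n(x)\in K_U$, and let $W_n(x)\in\UUU_n$ be the lift of $U$ containing $x$. For
$n<0$ put $W_n(x)=\XX_1$. By Lemma \ref{lem:pull},
\begin{equation}\label{eq:star}
x\in V\in\bU,\quad |V|\ge n+N\quad\Longrightarrow\quad V\subset W_n(x).
\end{equation}

\noindent{\bf Separation level.} Define
$m(x,y)=\sup\{|U|:U\in\bU,\ x,y\in U\}$.

\begin{prop}\label{prop:m}
Let $x,y,z\in X$.
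\begin{enumerate}
\item $m(x,y)=\infty$ if and only if $x=y$.
\item $m(y,z)\ge\min\{m(x,y),m(x,z)\}-N$.
\item Replacing $\UUU_0$ by $\VVV_0$ changes $m$ by a bounded amount.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), if $x\neq y$, apply [Expansion] to
$\{\XX_0\setminus\{x\},\XX_0\setminus\{y\}\}$. For (2), if the minimum is at least
$n+N$ with $n\ge0$, then $y,z\in W_n(x)$ by \eqref{eq:star}. For (3), Lemma
\ref{lem:pull} gives \eqref{eq:star} for the sets $V\in\VVV_j$ as well, with some
$N'$ in place of $N$. Hence $m_\UUU\ge m_\VVV-N'$, and the two covers may be
exchanged.
\end{proof}

\subsection{Metric cxc systems}

Let $Z$ be either $\XX_0$ or $X$, and let $d$ be a compatible metric on $Z$. All
sets are measured through their traces on $Z$; thus $\diam U$ means
$\diam(U\cap Z)$. Each $U\in\bU$ has finite positive diameter and each $\UUU_n$ is
finite. Together with [Expansion], this gives
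\begin{equation}\label{eq:mesh}
\diam U\to0\iff|U|\to\infty .
\end{equation}
The \emph{roundness} of $U$ about $x\in U\cap Z$ is the ratio of its outradius
$L=\sup_{y\in U\cap Z}d(x,y)$ to its inradius $\min\{L,\dist(x,Z\setminus U)\}$.

We call $d$ a \emph{cxc metric on $Z$} if there are continuous increasing embeddings
$\rho_\pm$ of $[1,\infty)$ into itself, and increasing homeomorphisms $\delta_\pm$
of $(0,\infty)$, for which the following axioms hold.\footnote{In \cite{HP} the
$\delta_\pm$ are homeomorphisms of $[0,1]$, for which the strict inequalities cannot
hold when $U'=U$. We follow the authors' later formulation
\cite[Definition 1.2]{HP2}.} Here $k\ge0$ is arbitrary, $\wtU$ and $\wtU'$ are lifts
of $U,U'\in\bU$ under $f^k$, $\tx\in\wtU\cap Z$, and $x=f^k(\tx)$.
\begin{enumerate}
\setcounter{enumi}{3}
\item {\bf [Roundness distortion]}
\[
\Round(\wtU,\tx)<\rho_-(\Round(U,x)),\qquad \Round(U,x)<\rho_+(\Round(\wtU,\tx)).
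\]
\item {\bf [Diameter distortion]} If $\wtU'\subset\wtU$, then
\[
\frac{\diam\wtU'}{\diam\wtU}<\delta_-\Big(\frac{\diam U'}{\diam U}\Big),\qquad
\frac{\diam U'}{\diam U}<\delta_+\Big(\frac{\diam\wtU'}{\diam\wtU}\Big).
\]
\end{enumerate}
The system is then \emph{metrically cxc} if $Z=\XX_0$, and \emph{essentially
metrically cxc} if $Z=X$; compare \cite[Proposition 3.3.6 and Theorem 3.5.1]{HP}.
Finally, the identity $(X,d)\to(X,d')$ is \emph{quasisymmetric} if there is a
homeomorphism $\eta$ of $[0,\infty)$ such that
$d'(x,y)/d'(x,z)\le\eta(d(x,y)/d(x,z))$ for all distinct $x,y,z$.

\medskip
\noindent{\bf Sequences in place of distortion functions.} For positive functions
$a,b$ on the same set, write $a\approx b$ if, along every sequence in that set,
\[
a\to0\iff b\to0\qquad\text{and}\qquad a\to\infty\iff b\to\infty .
\]
This is an equivalence relation, and $a\asymp b$ implies $a\approx b$.

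\begin{lemma}\label{lem:seq}
One has $a\approx b$ if and only if $b<\eta(a)$ and $a<\eta(b)$ for some
homeomorphism $\eta$ of $[0,\infty)$. One may take $\eta(t)\ge t$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Suppose $a\approx b$, and let $h(t)$ be the supremum of
$\max\{a,b\}$ over the set where $\min\{a,b\}\le t$. This function is nondecreasing.
It is finite, since otherwise one of $a,b$ would tend to infinity along a sequence
on which the other is bounded. Likewise $h(t)\to0$ as $t\to0$. Take
$\eta(t)=t+\int_1^2h(ut)\,du$.
\end{proof}

Put $s(U,x)=\dist(x,Z\setminus U)/\diam U$. Since $\frac12\diam U\le L\le\diam U$,
roundness tends to infinity exactly when $s\to0$. Also, roundness is at least $1$,
and the ratios of diameters above are at most $1$. By Lemma \ref{lem:seq}, the two
axioms are therefore equivalent, respectively, to
\begin{align}
s(\wtU,\tx)\to0&\iff s(U,x)\to0,\tag{R}\label{eq:R}\\
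\diam\wtU'/\diam\wtU\to0&\iff\diam U'/\diam U\to0.\tag{D}\label{eq:D}
\end{align}

\subsection{Conjugacies between cxc systems}

Uniqueness comes from the following formula, whose right-hand side does not involve
the metric.

\begin{prop}[Ratios are topological]\label{prop:ratios}
Let $d$ be a cxc metric on $Z$. Then, as functions of distinct points $x,y,z\in X$,
\[
\frac{d(x,y)}{d(x,z)}\approx2^{\,m(x,z)-m(x,y)} .
\]
\end{prop}

\begin{proof}
Write $r_n=\diam W_n(x)$.

\emph{Nested neighborhoods.} Let $n\ge-2N$ and $j\ge n+N$, so that
$W_j(x)\subset W_n(x)$. Then
\begin{equation}\label{eq:nested}
r_j/r_n\to0\iff j-n\to\infty .
\end{equation}
Indeed, for $n\le0$ the quantity $r_n$ takes finitely many values, and this is
\eqref{eq:mesh}. For $n>0$, the map $f^n$ sends the two sets to sets of levels $j-n$
and $0$, and we apply \eqref{eq:D} and \eqref{eq:mesh}.

\emph{Arbitrary levels.} We deduce that
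\begin{equation}\label{eq:levels}
r_j/r_k\approx2^{k-j}\qquad(x\in X,\ j,k\ge-N).
\end{equation}
Put $n=\min\{j,k\}-N$. If $r_j/r_k\to0$, then $r_j/r_n\to0$, so $j-n\to\infty$ by
\eqref{eq:nested}, and hence $j-k\to+\infty$. Conversely, let $j-k\to+\infty$. Then
$r_j/r_n\to0$. Eventually $k-n=N$, so no subsequence of $r_k/r_n$ tends to zero.
Hence $r_j/r_k\to0$. Exchanging $j$ and $k$ treats the limit $\infty$.

\emph{Distances.} For $U\in\UUU_0$, the function $s(U,\cdot)$ is bounded away from
zero on the compact set $K_U\cap X$. By \eqref{eq:R} there is thus $c>0$ with
$s(W_n(x),x)\ge c$ for all $x\in X$ and $n\ge0$. Let $j=m(x,y)$. Then
$y\notin W_{j+1}(x)$, while $y\in W_{j-N}(x)$ by \eqref{eq:star}. So
$c\,r_{j+1}\le d(x,y)\le r_{j-N}$. With $k=m(x,z)$ we obtain
\[
c\,\frac{r_{j+1}}{r_{k-N}}\le\frac{d(x,y)}{d(x,z)}\le
\frac1c\,\frac{r_{j-N}}{r_{k+1}} .
\]
By \eqref{eq:levels}, both outer terms are $\approx2^{k-j}$. Hence so is the middle
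one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Propositions \ref{prop:ratios} and \ref{prop:m}(3),
\[
d(x,y)/d(x,z)\approx d'(x,y)/d'(x,z),
\]
and Lemma \ref{lem:seq} provides $\eta$. A conjugacy between two systems, that is, a
homeomorphism of the ambient spaces carrying one map to the other, pulls back a cxc
metric and its cover to a cxc metric and its cover. It is therefore quasisymmetric
on the repellor.
\end{proof}

\section{Geometrization}

In this section we construct a cxc metric on $Z=X$. We first recall Frink's lemma
\cite{Fr}, with its classical proof.

\begin{lemma}[Frink]\label{lem:frink}
Let $q\ge0$ be a symmetric function of two points of a set, vanishing exactly on the
diagonal, with $q(x,w)\le2\max\{q(x,y),q(y,z),q(z,w)\}$ for all $x,y,z,w$. Then some
metric $d$ satisfies $q/2\le d\le q$.
\end{lemma}

\begin{proof}
Let $d(x,y)$ be the infimum of the lengths $\ell=\sum q(x_i,x_{i+1})$ of chains
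$x=x_0,\dots,x_k=y$. It suffices to show that $q(x_0,x_k)\le2\ell$, which is trivial
for $k=0$. For $k>0$, take the largest $i<k$ such that $x_0,\dots,x_i$ has length at
most $\ell/2$. Then $x_{i+1},\dots,x_k$ also has length at most $\ell/2$. By
induction $q(x_0,x_i)$ and $q(x_{i+1},x_k)$ are at most $\ell$, and so is
$q(x_i,x_{i+1})$. The hypothesis on $q$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\theta=2^{-1/(2N)}$. By Proposition \ref{prop:m}(1) and two applications of
Proposition \ref{prop:m}(2), Frink's lemma applies to $q=\theta^m$. It gives a
metric on $X$ with
\[
\tfrac12\theta^{m(x,y)}\le d(x,y)\le\theta^{m(x,y)} .
\]
In particular $\diam U\le\theta^{|U|}$ for all $U\in\bU$. So the identity
$X\to(X,d)$ is continuous, and it is a homeomorphism since $X$ is compact. Below,
$\wtU\in\UUU_n$ is a lift of $U\in\UUU_0$.

\smallskip
\noindent{\bf Diameter distortion.} For each $U\in\UUU_0$, fix distinct points
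$x,y\in U\cap X$. They have preimages $\tx,\ty\in\wtU\cap X$, and applying $f^n$
shows that $m(\tx,\ty)\le n+m(x,y)$. Hence
\begin{equation}\label{eq:diam}
\diam\wtU\asymp\theta^n .
\end{equation}
Thus the iterates of $f$ preserve ratios of diameters of elements of $\bU$, nested
or not, up to a bounded factor. This proves \eqref{eq:D}.

\smallskip
\noindent{\bf Roundness distortion.} A pointed set and its lift have the same image
at level zero, so it suffices to prove \eqref{eq:R} for $U\in\UUU_0$. Let
$\tx\in\wtU\cap X$ and $x=f^n(\tx)$.

Suppose $s(U,x)\to0$. Then there are points $y\in X\setminus U$ with
$m(x,y)\to\infty$, and hence sets $V\in\bU$ containing $x$ and $y$ with
$|V|\to\infty$. The lift of $V$ under $f^n$ which contains $\tx$ also contains a
preimage $\ty\in X$ of $y$, and $\ty\notin\wtU$. Since
$d(\tx,\ty)\le\theta^{n+|V|}$, estimate \eqref{eq:diam} gives
$s(\wtU,\tx)\lesssim\theta^{|V|}\to0$.

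Suppose $s(U,x)\not\to0$. Along a subsequence, $U$ is fixed and $x$ stays in a
compact set $K\subset U$. By Lemma \ref{lem:pull}, every $\ty\in X\setminus\wtU$
then satisfies $m(\tx,\ty)<n+N(K)$. So $s(\wtU,\tx)\ge\frac12\theta^{N(K)}$ along
this subsequence. This proves \eqref{eq:R}.

When $\XX_0=X$, the two choices of $Z$ coincide, so $f$ is metrically cxc.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\medskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item The visual metrics of \cite{HP} are cxc metrics on $X$. By uniqueness, the
gauge found here is the one constructed there.
\item Suppose $X$ is locally connected, and refine $\UUU_0$ by a finite cover by
connected open subsets of $X$. Its lifts under $f|_X$ refine the $\UUU_n$, so
$f|_X:X\to X$ is topologically cxc in its own right. By Theorem \ref{thm:main}, it
is metrically cxc in some metric.
\item If $U\cap X$ is connected for every $U\in\bU$, then these traces are the lifts
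under $f|_X$ of the traces of level zero, so $f$ and $f|_X$ have the same gauge. In
\cite[Theorem 3.5.3(2)]{HP} this side statement assumes connectedness at level zero
only, although the proof there identifies the two families at all levels. We claim
it only in the form just given.
\end{enumerate}

\section{Metrics on the ambient space}

In this section we prove Theorem \ref{thm:ambient}. Now $Z=\XX_0$, and roundness
must also be controlled about points outside $X$. We first find a metric on $\XX_0$
in which the $\UUU_n$ shrink exponentially. We then correct it with rescaled bump
functions, a device familiar from the embedding theorems of Urysohn and Assouad
\cite{As}.

\medskip
\noindent{\bf A preliminary metric.} Let $d_0$ be a compatible metric on $\XX_0$. By
[Expansion] we may enlarge $N$ so that all sets of level at least $N$ lie in
$\bigcup K_U$; again put $\theta=2^{-1/(2N)}$. For $n\ge0$, the definition of
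$W_n(x)$ and property \eqref{eq:star} now extend to every $x\in\XX_0$ lying in a set
of level at least $n+N$. The finitely many sets $\wtU\cap f^{-n}(K_U)$, where
$\wtU\in\UUU_n$ lifts $U\in\UUU_0$, are compact. So there is $\epsilon_n>0$ such
that $W_n(x)$ always contains the $d_0$-ball of radius $\epsilon_n$ about $x$. We
may assume that $\epsilon_{n+1}\le\epsilon_n/2$. For $x,y\in\XX_0$ put
\[
\hat m(x,y)=\max\big\{m(x,y),\ \sup\{n:d_0(x,y)<\epsilon_n\}\big\}.
\]

Suppose $\hat m(x,y)$ and $\hat m(x,z)$ are at least $n+N$. If $x$ lies in a set of
level at least $n+N$, then $y,z\in W_n(x)$. If not, then
$d_0(y,z)<2\epsilon_{n+N}\le\epsilon_n$. In both cases $\hat m(y,z)\ge n$. Moreover,
$\hat m\to\infty$ if and only if $d_0\to0$, by \eqref{eq:mesh}. Frink's lemma,
applied to $\theta^{\hat m}$, thus gives a compatible metric $d_1$ on $\XX_0$ with
\begin{equation}\label{eq:d1}
\diam_1U\le\theta^{|U|}\qquad(U\in\bU).
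\end{equation}

\noindent{\bf The metric.} For $U\in\UUU_n$, put
\[
g_U(x)=\min\{1,\ \dist_1(f^n(x),\XX_0\setminus f^n(U))\}\quad\text{for }x\in U,
\]
and $g_U=0$ elsewhere. This function is continuous and positive on $U$. For $t>0$
the set $\{g_U\ge t\}$ is compact, as $f$ is proper. So $g_U$ is continuous on
$\XX_0$, and uniformly so since its support is compact. On $U$ we have
$g_U=g_{f^k(U)}\circ f^k$ for $k\le n$. Let $\lambda=\sqrt\theta$ and define
\[
d(x,y)=\max\Big\{d_1(x,y),\ \sup_{V\in\bU}\lambda^{|V|}\,|g_V(x)-g_V(y)|\Big\}.
\]
This metric dominates $d_1$ and is a uniform limit of continuous functions, so it is
compatible with the topology.

\begin{lemma}[Small sets have small lifts]\label{lem:small}
Let $E$ be a connected subset of an element of $\UUU_n$. Then, in the metric $d$, we
have $\diam E\le\lambda^n$. If $\diam_1f^n(E)\to0$, then $\lambda^{-n}\diam E\to0$.
\end{lemma}

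\begin{proof}
Write $\osc(g,E)=\sup_Eg-\inf_Eg$. For $V\in\bU$ and $k=\min\{n,|V|\}$, we claim
that
\begin{equation}\label{eq:osc}
\osc(g_V,E)\le\osc(g_{f^k(V)},f^k(E)).
\end{equation}
If $f^k(E)\subset f^k(V)$, then the connected set $E$ lies in $V$ or misses it, and
\eqref{eq:osc} is clear. Otherwise $g_{f^k(V)}$ vanishes somewhere on $f^k(E)$, and
\eqref{eq:osc} follows from $0\le g_V\le g_{f^k(V)}\circ f^k$.

Put $\omega_j=\diam_1f^{n+j}(E)$ for $-n\le j\le0$, and
$\omega_j=\max_{V\in\UUU_j}\osc(g_V,f^n(E))$ for $j>0$. The functions $g_V$ of level
zero are $1$-Lipschitz for $d_1$. So \eqref{eq:osc} gives $\osc(g_V,E)\le\omega_j$
whenever $|V|=n+j$, and hence
\[
\lambda^{-n}\diam E\le\sup_{j\ge-n}\lambda^j\omega_j .
\]
We have $\lambda^j\omega_j\le\lambda^{|j|}$, by \eqref{eq:d1} if $j\le0$ and because
$0\le g_V\le1$ if $j>0$. This proves the first assertion, and reduces the second to
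showing that $\omega_j\to0$ for each fixed $j$. For $j\ge0$ this follows from
uniform continuity. For $j<0$, we may pass to a subsequence along which $f^n(E)$
converges to a point $p$. By properness, the connected sets $f^{n+j}(E)$ eventually
lie in any given neighborhood of the finite set $f^{-|j|}(p)$. Their diameters
therefore tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ambient}]
Let $\wtU\in\UUU_n$ be a lift of $U\in\UUU_0$.

\smallskip
\noindent{\bf Diameter distortion.} For each $U\in\UUU_0$, fix distinct
$x,y\in U\cap X$ and a set $V\in\bU$ containing $x$ but not $y$. Take preimages
$\tx,\ty\in\wtU$, and let $\wtV$ be the lift of $V$ under $f^n$ containing $\tx$.
Then $g_{\wtV}(\ty)=0$, so $d(\tx,\ty)\ge\lambda^{n+|V|}g_V(x)$. With Lemma
\ref{lem:small}, this gives $\diam\wtU\asymp\lambda^n$, and \eqref{eq:D} follows.

\smallskip
\noindent{\bf Roundness distortion.} Let $\tx\in\wtU$ be arbitrary and
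$x=f^n(\tx)$. The number $g_{\wtU}(\tx)=g_U(x)$ is unchanged by lifting, so
\eqref{eq:R} will follow from
\[
s(\wtU,\tx)\to0\iff g_U(x)\to0 .
\]
By the definition of $d$ and Lemma \ref{lem:small}, we have
$s(\wtU,\tx)\ge g_U(x)$. This gives one implication.

Conversely, let $g_U(x)\to0$. Passing to subsequences, we may assume that $U$ is
fixed and that $x\to p\notin U$. By local connectivity there are connected open sets
$A$ containing $x$ and $p$ with $\diam_1A\to0$. The component $\wtA$ of $f^{-n}(A)$
containing $\tx$ maps onto $A$, so it is not contained in $\wtU$. Let $E$ be the
component of $\wtA\cap\wtU$ containing $\tx$. It is a nonempty proper open subset of
the connected set $\wtA$, so it has a boundary point $w\in\wtA\setminus E$. Since
$E$ is closed in $\wtA\cap\wtU$, we have $w\notin\wtU$. As $f^n(E)\subset A$, Lemma
\ref{lem:small} yields
\[
s(\wtU,\tx)\lesssim\lambda^{-n}d(\tx,w)\le\lambda^{-n}\diam E\to0 .\qedhere
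\]
\end{proof}

\end{document}
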